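\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EV}{E^V_{\min}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering up to the minimal soliton mass]{Cubic-quintic NLS: radial scattering\\ up to the minimal soliton mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on $\R^3$ with a focusing cubic and a defocusing quintic term. Killip, Murphy, and Visan showed that scattering persists slightly past the mass at which the virial ceases to be positive. We find the optimal mass for radial data: every radial solution lighter than the lightest ground state scatters, whatever its energy. The proof uses a Morawetz identity whose weight is a function of the enclosed mass. For general data, we show that ground states are the only obstruction to scattering near the virial threshold curve.
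\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u=-|u|^2u+|u|^4u,\qquad u(0)\in H^1(\R^3),
\end{equation}
whose flow conserves the mass and energy
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx.
\]
Zhang \cite{Zhang} deduced global well-posedness in $H^1$ from the theory of the quintic equation \cite{CKSTT}. We say that $u$ \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

Not every solution does so. For $0<\omega<\frac3{16}$ there is a unique positive radial $H^1$ solution of
\[
-\Delta P_\omega+\omega P_\omega-P_\omega^3+P_\omega^5=0,
\]
called the ground state, and $e^{i\omega t}P_\omega$ solves \eqref{nls}. Killip, Oh, Pocovnicu, and Visan \cite{KOPV} predicted that these solitons bound the part of the mass-energy plane in which all solutions scatter. In other words, scattering should hold outside
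\[
\mathcal S=\{(m,e): M(P_\omega)\le m\text{ and }E(P_\omega)\le e\text{ for some }\omega\}.
\]
In particular, it should hold at every energy for masses below
\[
m_*=\inf_\omega M(P_\omega).
\]
For numerical evidence see \cite{CKS}, and for the dynamics near a soliton of minimal mass see \cite{CP,MRS}.

The known results follow the method of Kenig and Merle \cite{KM} and rely on the sign of the virial
\[
V(u)=\int|\nabla u|^2-\tfrac34|u|^4+|u|^6\,dx.
\]
Let $\EV(m)$ be the infimum of $E(u)$ subject to $M(u)=m$ and $V(u)=0$. Let $m_0$ be the least positive mass at which these constraints can be met, and let $m_2$ be the least mass of a nonzero function of zero energy. Scattering is proved in \cite{KOPV} on
\[
\mathcal R=\{(m,e):0<m<m_2,\ 0<e<\EV(m)\}.
\]
It is also shown there that $m_0<m_*$; numerically, $m_0\approx185.1$ and $m_*\approx189.5$. Thus the virial cannot reach the predicted threshold. The situation is different in two dimensions, where the sharp mass is known; see \cite{YZL} and its references.

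Killip, Murphy, and Visan \cite{KMV} were the first to cross the virial threshold. They obtained scattering on an open set $\mathcal B\supset\mathcal R$ containing every point of $\partial\mathcal R$ not attained by a soliton, as well as a strip $(0,m)\times(0,\infty)$ with $m>m_0$. Their $m$ comes from a compactness argument, which gives no lower bound on $m-m_0$. Subsequently, Ardila and Murphy \cite{AM} classified the solutions on the part of $\partial\mathcal R$ attained only by solitons, under a uniqueness assumption.

Our main result gives the optimal strip for radial data.

\begin{theorem}\label{T1}
The infimum $m_*$ is attained. If $m<m_*$ and $e>0$, then every radial solution of \eqref{nls} with $M(u)\le m$ and $E(u)\le e$ scatters and obeys
\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C(m,e).
\]
\end{theorem}

The soliton of mass $m_*$ is radial, so $m_*$ cannot be increased. Our second result needs no symmetry. It confirms the prediction of \cite{KOPV} near the entire threshold curve. This includes the points where the soliton and non-soliton parts of $\partial\mathcal R$ meet, which are not covered by \cite{KMV} or \cite{AM}.

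\begin{theorem}\label{T2}
There is an open set $\mathcal B'\supseteq\mathcal B$, containing $(m,\EV(m))$ for all $m_0<m<m_2$, such that every solution of \eqref{nls} with $(M(u),E(u))\in\mathcal B'\setminus\mathcal S$ belongs to $L^{10}_{t,x}(\R\times\R^3)$ and scatters.
\end{theorem}

These theorems do not settle the full prediction. We do not know whether Theorem~\ref{T1} holds for nonradial data. Nor do we determine the energy threshold for every mass $m\geq m_*$, even in the radial case.

Let us describe the proof of Theorem~\ref{T1}. In the virial and Morawetz \cite{LS} identities, the radial momentum is integrated against a function of $|x|$. We use instead a function $\xi$ of the mass contained in the ball of radius $|x|$. (On the line, the choice $\xi(y)=y$ gives the interaction Morawetz identity of \cite{CGT,PV}.) Such a weight moves with the solution, and every term involving the current cancels from the time derivative.

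The resulting functional of $|u|$ vanishes at each soliton. In Section~\ref{S3} we construct $\xi$ together with a ground state that is also a critical point of this functional. In Section~\ref{S4} we show that the functional is positive at all smaller masses. As in the Weierstrass theory of the calculus of variations, we do this by adding a total derivative that makes the integrand nonnegative. The resulting Morawetz estimate implies scattering by the perturbative argument of Tao, Visan, and Zhang \cite{TVZ}. No numerical information about $P_\omega$ is used; the decimals below are values of explicit elementary expressions.

Theorem~\ref{T2} is proved independently in Section~\ref{S5}. There we combine the time averaging of \cite{KMV} with a local minimality property of solitons.

\section{Preliminaries}

We recall some facts from \cite[Section~2]{KOPV}. The ground state $P=P_\omega$ is smooth and strictly decreasing in $r=|x|$, and it decays exponentially together with its derivatives. The map $\omega\mapsto P_\omega\in H^1$ is real analytic. With $\beta=\|P\|_6^6/\|\nabla P\|_2^2$, we have
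\begin{equation}\label{poho}
\|P\|_4^4=4\omega M(P)=\tfrac43(1+\beta)\|\nabla P\|_2^2 .
\end{equation}
We use the notation
\begin{gather*}
\rho=P^2,\qquad \theta=\tfrac{16}3\rho,\qquad n=r^2\rho,\qquad \ell=-r\rho'/\rho,\qquad f=\omega-\rho+\rho^2,\\
\Gamma(r)=\int_r^\infty s\rho^2\bigl(1-\tfrac\theta4\bigr)\,ds,\qquad \Pi=-\tfrac12n(\log n)''.
\end{gather*}
A dot denotes $r\frac{d}{dr}$. The values of $\rho,\theta,f$ at $r=0$ are written $\rho_0,\theta_0,f_0$. Since $P$ is maximal at the origin, $f_0<0$ and $\rho_0<1$.

From $(rP)''=f\,rP$ we get $\Pi'=n(1-2\rho)\rho'$, $\Pi(0)=\rho_0$, and $\Pi(\infty)=0$. Hence
\begin{equation}\label{Pi}
\Pi=\Gamma+n\rho\bigl(\tfrac12-\tfrac\theta8\bigr)=\tfrac12\rho(\dot\ell-\ell+2).
\end{equation}
Both $\Pi$ and $\Gamma$ are positive. Indeed, each starts at $\rho_0$, ends at $0$, and has a derivative that can change sign only from positive to negative.

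The next lemma controls the shape of $P$. Its proof uses a Pohozaev-type function, as in uniqueness arguments for ground states \cite{ST}.

\begin{lemma}\label{L:shape}
{\upshape(a)} The inequality
\begin{equation}\label{Sk}
\dot\ell\ge2\ell-\ell^2/k
\end{equation}
always holds with $k=2$. It holds with $k=\frac83$ if $\omega\ge\frac5{468}$.

{\upshape(b)} If $\rho_0\le\frac12$, then $-P'/r$ is nonincreasing.

{\upshape(c)} If $\rho_0\le\frac7{20}$, then $-P'/(rP)$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $w=-P'/P$, so that $w'=w^2-2w/r-f$. For $0\le\eps\le1$, set
\[
T=(1+\eps)w^2-\tfrac{3w}r-f,\qquad q=(2-\eps)\bigl(\tfrac wr+2\rho^2\bigr)-2(1-\eps)\rho-2\eps\omega .
\]
Differentiation gives $\dot\ell=2\ell-\frac\eps2\ell^2+2r^2T$ and
\[
(r^3\rho T)'=r^3\rho wq,\qquad q'=(2-\eps)\tfrac{T-\eps w^2}r+4w\rho\,[1-\eps-2(2-\eps)\rho].
\]
Note that $r^3\rho T$ vanishes at $0$ and $\infty$.

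For (a), take $\eps=2/k$. At a negative minimum of $r^3\rho T$ we would have $q=0$ and $q'\ge0$. Using $q=0$ to eliminate $w/r$ yields
\[
0\le\tfrac{q'}{2w}<(2-\eps)\rho\,[1-\eps-(4-\eps)\rho]-\eps^2\omega\le\tfrac{(2-\eps)(1-\eps)^2}{4(4-\eps)}-\eps^2\omega .
\]
This is impossible if $\eps=1$, or if $\eps=\frac34$ and $\omega\ge\frac5{468}$.

For (b), write $-P'/r=r^{-3}\int_0^r s^2(-fP)\,ds$. When $\rho_0\le\frac12$, the function $-fP$ decreases until it becomes negative, and then stays negative. The claim follows.

For (c), take $\eps=0$, so that $T=r(w/r)'$. At a positive maximum of $r^3\rho T$ we have $q=0$ and $q'\le0$. This forces $\rho>\frac14$ and $w/r=\rho(1-2\rho)>\frac1{10}$. But (b) gives $w/r\le\frac13|f_0|\sqrt{\rho_0/\rho}\le\frac1{12}\sqrt{7/5}<\frac1{10}$.
\end{proof}

Inequality \eqref{Sk} says that $\rho^{-1/k}$ is a convex function of $r^2$. Equivalently, $(1-\frac\ell{2k})\theta^{-1/k}$ is nonincreasing. In particular, it implies
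\begin{equation}\label{llow}
\ell\ge2k\bigl[1-(\theta/\theta_0)^{1/k}\bigr].
\end{equation}

\begin{lemma}\label{L:mom}
{\upshape(a)} We have $\frac1{32}\rho_0\le\omega\le\frac14\rho_0$. If $\rho_0\le\frac12$, then $\omega\le\frac4{33}\rho_0$.

{\upshape(b)} If $\int_0^\infty r^2\rho^2(\theta-1)\,dr\ge0$, then $\theta_0\ge(\frac32)^{3/2}$.

{\upshape(c)} If $\int_0^\infty r^{13/5}\rho^2(\theta-1)\,dr\le0$ and \eqref{Sk} holds with $k\in\{2,\frac83\}$, then
\[
\theta_0\le\tfrac{3k-1}{2k-1}\bigl(\tfrac{3k-2}{2k-2}\bigr)^{4/5}.
\]
\end{lemma}

\begin{proof}
Let $s(h)$ be the radius at which $\rho=h\rho_0$. Then
\[
\int_0^\infty\rho^pr^{a-1}\,dr=\tfrac pa\rho_0^p\int_0^1h^{p-1}s(h)^a\,dh .
\]
Let $\bar s$ be defined in the same way from a decreasing profile $\bar\rho$ with $\bar\rho(0)=1$. If $s/\bar s$ is nondecreasing, Chebyshev's inequality gives
\[
\frac{\int\rho^{p+1}r^{a-1}\,dr}{\int\rho^pr^{a-1}\,dr}\ge\rho_0\,\frac{\int\bar\rho^{p+1}r^{a-1}\,dr}{\int\bar\rho^pr^{a-1}\,dr}.
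\]
If $s/\bar s$ is nonincreasing, the reverse inequality holds. Under \eqref{Sk}, the first case applies with $\bar\rho=(1+r^2)^{-k}$. Parts (b) and (c) of Lemma~\ref{L:shape} give the second case with $\bar\rho=(1-r^2)_+^2$ and $\bar\rho=e^{-r^2}$, respectively.

For $(p,a)=(1,3)$, the left side equals $4\omega$ by \eqref{poho}, and it is at most $\rho_0$. The ratios for $(1+r^2)^{-2}$ and $(1-r^2)_+^2$ are $\frac18$ and $\frac{16}{33}$. This proves (a).

For $(p,a)=(2,3)$, the Gaussian ratio is $(\frac23)^{3/2}$. This proves (b) when $\rho_0\le\frac7{20}$; otherwise (b) is trivial.

For $(p,a)=(2,\frac{18}5)$, the ratio for $(1+r^2)^{-k}$ is the quotient of beta functions $B(x,3k-x)/B(x,2k-x)$ at $x=\frac95$. This quotient is log-concave in $x$, because the trigamma function is decreasing. Interpolating between $x=1$ and $x=2$ gives (c).
\end{proof}

Finally, we record the scattering criterion that we need. The argument is that of \cite{TVZ}.

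\begin{proposition}\label{P:crit}
If $u$ solves \eqref{nls} and $\|u\|_{L^\infty_tH^1_x}+\|u\|_{L^{14}_tL^4_x}\le A$ on $\R\times\R^3$, then $\|u\|_{L^{10}_{t,x}}\le C(A)$ and $u$ scatters.
\end{proposition}

\begin{proof}
Let $S(I)$ be the sum of the norms of $u$ in $L^{10}_{t,x}$, $L_t^{8/3}L^4_x$, and $L^4_tW^{1,3}_x$ on $I\times\R^3$. The spacetime bound and stability lemma for the defocusing quintic equation \cite[Theorem~1.1, Lemma~3.10]{CKSTT}, together with Strichartz estimates, provide $\eps,L>0$ depending only on $A$ with the following property: $S(I)\le L$ on each compact interval $I$ where $\||u|^2u\|_{L^2_tW_x^{1,6/5}}\le\eps$. By H\"older's inequality,
\[
\||u|^2u\|_{L^2_tW_x^{1,6/5}}\lesssim\|u\|_{L^8_tL^4_x}^2S(I)\lesssim\|u\|_{L^{14}_tL^4_x}^{28/17}S(I)^{23/17}.
\]
A continuity argument thus gives $S(I)\le L$ whenever the $L^{14}_tL^4_x$ norm on $I$ is small enough. We can divide $\R$ into $O_A(1)$ such intervals. Scattering then follows from Strichartz estimates.
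\end{proof}

\section{Construction of the weight}\label{S3}

Our weight will take the value $r\gamma(r)$ on the sphere enclosing the mass that $P_\omega$ has within radius $r$. We look for $\gamma$ in the class
\[
\mathcal K=\{\gamma:(0,\infty)\to(0,\infty)\ :\ \gamma(1)=1,\ \gamma\text{ and }r^{3/5}/\gamma\text{ are nondecreasing}\}.
\]
This set is convex, and compact for locally uniform convergence. Set
\begin{gather*}
W=-r^3\bigl[\rho^2(\theta-1)\bigr]'=n\rho\ell(3\theta-2),\\
G(r)=\int_0^r\gamma W\,ds,\qquad I(\omega,\gamma)=G(\infty).
\end{gather*}
The goal of this section is to solve
\begin{equation}\label{ode}
I(\omega,\gamma)=0,\qquad -r^2(\rho\psi')'+(6\Gamma+n\rho)\psi=G,\qquad \psi=r^2\gamma'.
\end{equation}
Formally, $r\gamma$ is then the velocity field that carries $P_\omega^2$ along the soliton curve at a critical point of the mass. We will not need this interpretation. We begin with a priori estimates that use only the first condition in \eqref{ode}.

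\begin{lemma}\label{L:apriori}
For all $\gamma\in\mathcal K$ we have $I(\frac1{200},\gamma)<0<I(\frac16,\gamma)$. If $I(\omega,\gamma)=0$, then $G\ge0$, inequality \eqref{Sk} holds with $k=\frac83$, and
\begin{equation}\label{apriori}
\bigl(\tfrac32\bigr)^{3/2}\le\theta_0\le\tfrac{13}5,\qquad \ell\ge4-3\sqrt\theta,\qquad n\le3.9\min\{1,\ell\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $W$ can change sign only once, from positive to negative. Hence $I\ge0$ implies $\int W\ge0$, and $I\le0$ implies $\int r^{3/5}W\le0$. After integration by parts, these are the integral hypotheses in parts (b) and (c) of Lemma~\ref{L:mom}.

By Lemma~\ref{L:mom}(a), $\theta_0<1$ when $\omega=\frac1{200}$, and $\theta_0>3>\frac53\,2^{4/5}$ when $\omega=\frac16$. This proves the first claim.

Now let $I=0$. Then $G\ge0$ and $\theta_0\ge(\frac32)^{3/2}$, so $\omega\ge\frac3{512}\theta_0>\frac5{468}$. Thus \eqref{Sk} holds with $k=\frac83$, and $\theta_0\le\frac{21}{13}(\frac95)^{4/5}<\frac{13}5$. The bound on $\ell$ follows from \eqref{llow} with $k=2$.

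Since $\rho_0\le\frac{39}{80}$, Lemma~\ref{L:mom}(a) gives $|f_0|\ge(1-\frac{39}{80}-\frac4{33})\rho_0\ge\frac5{13}\rho_0$. The convexity of $1/P$ in $r^2$ gives
\[
\rho\le\rho_0\bigl(1+\tfrac16|f_0|r^2\bigr)^{-2}\quad\text{and}\quad \ell\ge\tfrac23|f_0|r^2P/P(0)\ge\tfrac23|f_0|\,n/\rho_0 .
\]
These imply the two bounds on $n$.
\end{proof}

Suppose that $\gamma\in\mathcal K$ is $C^1$ and that $I(\omega,\gamma)=0$. Define $\eta$, $C$, $K$, and $J$ by
\[
\eta=\dot\gamma/\gamma\in[0,\tfrac35],\qquad C=\tfrac14(3+\eta)\gamma n\rho,\qquad 4K=G+r^3\rho^2\gamma(\theta-1)=r^3\rho^2\gamma J .
\]
Then $K'=C(\theta-1)$ and $K(0)=K(\infty)=0$, so $K\ge0$.

\begin{lemma}\label{L:J}
In this setting, $(\theta-1)_+\le J\le J^*(\theta)\le\frac67+\theta$, where
\[
J^*(\theta)=\begin{cases}\frac37(1+3\sqrt\theta),&\sqrt\theta\le0.65,\\[2pt] \frac67+\theta,&\sqrt\theta>0.65.\end{cases}
\]
\end{lemma}

\begin{proof}
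The lower bound says that $G\ge0$ and $K\ge0$. The bound $J^*\le\frac67+\theta$ is elementary. Given a function $\bar J(\theta)$, let $\Phi=r^3\rho^2\gamma\,(J-\bar J)$. Then
\begin{equation}\label{Phi}
\dot\Phi=r^3\rho^2\gamma\bigl[\ell\,(2\bar J+\theta\bar J')-(3+\eta)(\bar J+1-\theta)\bigr].
\end{equation}

First let $\tau=\sqrt\theta\le0.65$ and $\bar J=\frac37(1+3\tau)$. As $\Phi(\infty)=0$, it suffices to show that $\dot\Phi>0$. This follows from
\begin{equation}\label{outer}
(4+15\tau)\ell-\tfrac{12}5(10+9\tau-7\tau^2)>0,
\end{equation}
which we now verify. By \eqref{llow} with $k=\frac83$, we have $\ell\ge\frac{16}3-4.246\,\tau^{3/4}$. With this lower bound in place of $\ell$, the left side of \eqref{outer} is concave on $[0.213,0.65]$ and exceeds $0.1$ at both endpoints.

For $\tau\le0.213$, the same bound gives $\ell\ge4$. By \eqref{Pi}, $\dot\ell\ge\ell-2\ge\ell/2=-\dot\tau/\tau$, and so $\ell\ge4+\log(0.213/\tau)$. With this in place of $\ell$, the left side of \eqref{outer} is convex on $(0,0.213]$. At the midpoint of that interval its value exceeds $0.15$ and its slope is less than $0.2$ in modulus. Thus \eqref{outer} holds.

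For $\tau\ge0.65$ we take $\bar J=\frac{10}7(\frac74\theta)^{2/5}$. By concavity, $\bar J\le\frac67+\theta$. Also,
\begin{equation}\label{mid}
1+\sqrt{\theta(1+\bar J)}\le\tfrac53\bar J\qquad\text{for }0.65^2\le\theta\le\tfrac{13}5,
\end{equation}
because the left side is a convex function of $\bar J$ and the inequality holds at the endpoints ($1.98<2.11$ and $4.07<4.36$).

At $\tau=0.65$ we have $\bar J>1.266>J^*$, so $\Phi<0$ there. Moreover, $\Phi(0)=0$. Hence if $\Phi$ is positive somewhere in the region $\tau\geq0.65$, it has a positive interior maximum at some $r_1$. Let $\theta_1,\ell_1,J_1$ denote the values of $\theta,\ell,\bar J$ at $r_1$. By \eqref{Phi},
\begin{equation}\label{inner}
2J_1\ell\le3(J_1+1-\theta)
\end{equation}
at $r=r_1$. Together with \eqref{mid}, this gives $\ell_1\le4\bigl(1-\sqrt{\theta_1/(1+J_1)}\bigr)$. Therefore $\Theta:=\theta_1(1-\frac14\ell_1)^{-2}\le1+J_1$.

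As $(1-\frac14\ell)\theta^{-1/2}$ is nonincreasing, for $r\le r_1$ we have $\theta\in[\theta_1,\Theta]$ and $\ell\le4(1-\sqrt{\theta/\Theta})$. This upper bound is convex in $\theta$, and it satisfies \eqref{inner} at $\theta_1$ and at $\Theta$. So \eqref{inner} holds on all of $(0,r_1]$. Applying \eqref{Phi} with the constant function $J_1$, we conclude that $J(r_1)\le J_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:super}
In the same setting,
\[
\frac{8(\ell-\frac35)}{5n}+\frac{6\Gamma}{n\rho}+1>\frac53(J+1-\theta).
\]
\end{lemma}

\begin{proof}
Since $n\rho J=4K/(r\gamma)$, Lemma~\ref{L:J} gives
\begin{align*}
r\tfrac{d}{dr}(5\Gamma-n\rho J)&=n\rho\bigl[(1+\eta)(J+1-\theta)+2(1-\theta)-5+\tfrac54\theta\bigr]\\
&\le n\rho\bigl[\tfrac85\cdot\tfrac{13}7-3\bigr]<0 .
\end{align*}
Integrating from infinity, we find $\Gamma\ge\frac15n\rho J$.

Let $D$ be the left side of the claimed inequality minus the right side. If $\ell\ge\frac35$, then $J\le\frac67+\theta$ and \eqref{apriori} yield
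\[
\tfrac58D\ge\tfrac{\ell-3/5}{3.9}-\tfrac23+\tfrac34\theta\ge\tfrac1{3.9}\bigl(0.8-3\sqrt\theta+2.925\,\theta\bigr)>0 .
\]
If $\ell<\frac35$, then $\theta>1.28$ by \eqref{apriori}. Moreover $\dot\ell\ge\ell$, so \eqref{Pi} gives $\frac\Gamma{n\rho}\ge\frac1n-\frac12+\frac\theta8$. Combining our two lower bounds on $\Gamma$, we get
\[
\tfrac{6\Gamma}{n\rho}\ge\tfrac{24}{25}\bigl(\tfrac1n-\tfrac12+\tfrac\theta8\bigr)+J .
\]
As $\ell/n\ge1/3.9$ and $J\le\frac67+\theta$, it follows that $D\ge1.1\,\theta-1.31>0$.
\end{proof}

\begin{proposition}\label{P:exist}
There exist $\omega\in[\frac1{200},\frac16]$ and a smooth $\gamma\in\mathcal K$ solving \eqref{ode} on $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $L>1$. Given $(\omega,\gamma)\in[\frac1{200},\frac16]\times\mathcal K$, let $\psi$ solve
\[
\mathcal L\psi:=-r^2(\rho\psi')'+(6\Gamma+n\rho)\psi=\max\{G,0\}\quad\text{on }[L^{-1},L]
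\]
with zero boundary values, and extend it by zero. Since $\Gamma>0$, the solution is unique and nonnegative. Let $\tilde\omega$ be the point of $[\frac1{200},\frac16]$ nearest to $\omega-I(\omega,\gamma)$, and let
\[
\tilde\gamma(r)=\exp\int_1^r\min\Bigl\{\frac{\psi}{s^2\gamma},\frac3{5s}\Bigr\}\,ds .
\]
Then $\tilde\gamma\in\mathcal K$.

The $H^1$-continuity of $P_\omega$, the bound $P_\omega\le1$, and the radial Sobolev inequality show that $W$ depends continuously on $\omega$ in $L^1((1+r)^{3/5}dr)$. The coefficients of $\mathcal L$ are likewise continuous in $\omega$. So $(\omega,\gamma)\mapsto(\tilde\omega,\tilde\gamma)$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point. There $I=0$, by the signs in Lemma~\ref{L:apriori}. Thus $G\ge0$, $\gamma\in C^1$, and
\[
r^2\gamma'=\min\{\psi,\bar\psi\},\qquad\text{where }\bar\psi=\tfrac35r\gamma .
\]

On any component of $\{\psi>\bar\psi\}$, the function $\gamma$ is a multiple of $r^{3/5}$. Lemma~\ref{L:super} then gives
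\[
\mathcal L\bar\psi=n\rho\bar\psi\Bigl[\tfrac{8(\ell-3/5)}{5n}+\tfrac{6\Gamma}{n\rho}+1\Bigr]>\tfrac53n\rho\bar\psi\,(J+1-\theta)=G=\mathcal L\psi ,
\]
which contradicts the maximum principle. Hence $\psi\le\bar\psi$, and \eqref{ode} holds on $[L^{-1},L]$.

Now let $L\to\infty$ along a sequence for which $(\omega,\gamma)$ converges. The functions $\psi$ are locally bounded, so the equation gives convergence in $C^1_{\rm loc}$ along a subsequence. The limit solves \eqref{ode} and is therefore smooth.
\end{proof}

We fix this pair $(\omega,\gamma)$ until the end of Section~\ref{S4}, and define
\begin{gather*}
\alpha=(r\gamma)'=(1+\eta)\gamma,\qquad\lambda=\tfrac{1+\eta}{3+\eta},\qquad A=\tfrac12\Pi\alpha-\tfrac1{12}(n\alpha')',\\
j(r)=\tfrac1{12}\int_r^\infty s\rho^2\gamma\bigl[8+2\eta-(\tfrac72+\eta)\theta\bigr]\,ds .
\end{gather*}

\begin{lemma}\label{L:j}
We have $j\ge\frac{2K}{3r}$ and
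\[
A=j+\tfrac C3\bigl[1+\lambda-\tfrac{2+\lambda}4\theta\bigr],\qquad -rj'=\tfrac C3\bigl[3-\lambda-\tfrac{5-\lambda}4\theta\bigr].
\]
As $r\to0$, we have $\alpha=O(1)$, $\alpha'=O(r^{-1})$, and $\alpha''=O(r^{-2})$.
\end{lemma}

\begin{proof}
The formula for $j'$ restates the definition of $j$. By Lemma~\ref{L:J},
\[
r\tfrac d{dr}\bigl(j-\tfrac{2K}{3r}\bigr)=\tfrac{C}{3(3+\eta)}\bigl[2J-2-(\tfrac52+\eta)\theta\bigr]<0 .
\]
Integrating from infinity gives $j\ge\frac{2K}{3r}$.

By \eqref{ode}, the derivative of $4K/r+6\gamma\Gamma-\rho\psi'$ equals $12j'$. In particular, $\rho\psi'$ has a limit at infinity. This limit is zero, since $\psi$ grows at most polynomially. Using $\psi'=r\alpha'$, we obtain
\[
n\alpha'=4K+6r\gamma\Gamma-12rj .
\]
Differentiating this and using \eqref{Pi} gives the formula for $A$. The last display and its derivative also give the bounds at $r=0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

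We first isolate the pointwise inequality behind the Morawetz estimate. For $\kappa,b>0$ and parameters $\lambda,\theta,\nu$, set
\begin{gather*}
c=\lambda\kappa^2+(1-\lambda)\kappa,\qquad \varphi=\kappa^3-4+\tfrac3\kappa=\tfrac{(\kappa-1)^2(\kappa^2+2\kappa+3)}\kappa\ge0,\\
U=1+\theta(\kappa c-1)-\nu\bigl(1-\tfrac1\kappa\bigr),\\
3Z=3+\tfrac13[4+4\lambda-(2+\lambda)\theta](\kappa^3-1)+\nu\bigl(\tfrac8{21}\varphi+1-\tfrac1\kappa\bigr),\\
F(\lambda,\theta,\nu)=Ub^4-4cb+3Z .
\end{gather*}

\begin{lemma}\label{L:F}
Let $0\le\theta\le\frac{13}5$, $0\le\eta\le\frac35$, and $(\theta-1)_+\le J\le J^*(\theta)$. Then
\[
F\bigl(\tfrac{1+\eta}{3+\eta},\theta,\tfrac{7J}{3+\eta}\bigr)\ge0\qquad\text{for all }\kappa,b>0 .
\]
\end{lemma}

\begin{proof}
By the arithmetic-geometric mean inequality (AM--GM), $F\ge0$ whenever $U>0$ and $UZ^3\ge c^4$. The function $F$ is affine in $(\theta,\nu)$ and affine in $(\lambda,\nu)$. In particular, it suffices to treat the two extreme values of $J$.

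\emph{Step 1: We have $F(\lambda,\theta,(2+\lambda)(\theta-1)_+)\ge0$ for $0\le\lambda\le1$ and $\theta\ge0$.}
For $\lambda,\theta\in\{0,1\}$ and $\nu=0$, AM--GM gives $U\ge\kappa^{(2+\lambda)\theta}$ and $Z^3\ge\kappa^{4+4\lambda-(2+\lambda)\theta}$. This settles the case $\theta\le1$. Adding $(1,2+\lambda)$ to $(\theta,\nu)$ changes $U$ and $3Z$ by
\[
\lambda\kappa^3+(1-\lambda)\kappa^2+\tfrac{2+\lambda}\kappa-3-\lambda\ge0\qquad\text{and}\qquad\tfrac{2+\lambda}{21}\varphi\ge0 ,
\]
respectively. So $F$ is nondecreasing in this direction, which settles $\theta\ge1$.

\emph{Step 2: The case $J=(\theta-1)_+$.}
By Step 1 we may assume $\theta>1$. Then $(3+\eta)F$ equals
\[
2F\bigl(0,\theta,2(\theta-1)\bigr)+(1+\eta)F\bigl(1,\theta,\tfrac{3(\theta-1)}{1+\eta}\bigr).
\]
The point $(\theta,\frac{3(\theta-1)}{1+\eta})$ lies in the triangle with vertices $(1,0)$, $(\frac{13}5,\frac{24}5)$, and $(\frac{13}5,3)$. By Step 1, only $F(1,\frac{13}5,3)$ remains. Here $U=\frac{13}5\kappa^3+\frac3\kappa-\frac{23}5>0$, and expansion gives
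\[
525\kappa^2(3ZU-2cU-c^2)=(\kappa-1)^2q(\kappa),
\]
where
\[
q(\kappa)=1651\kappa^6+572\kappa^5-1032\kappa^4-3698\kappa^3+956\kappa^2+2460\kappa+675 .
\]
We have $q>0$, because
\[
1032\kappa^4\le516(\kappa^5+\kappa^3),\quad 4100\kappa^3\le1640\kappa^6+2460\kappa,\quad 114\kappa^3\le38\kappa^5+76\kappa^2 .
\]
Thus $Z\ge\frac13(2c+c^2/U)\ge(c^4/U)^{1/3}$.

\emph{Step 3: The case $J=J^*$.}
Now $(3+\eta)F$ equals
\[
\eta F\bigl(1,\theta,3(\theta-1)_+\bigr)+3F\bigl(\tfrac13,\theta,\tfrac73J^*-\eta(\theta-1)_+\bigr).
\]
The last argument lies between $\frac73(\theta-1)_+$ and $\nu:=\frac73J^*$. By Step 1, it suffices to show that $F(\frac13,\theta,\nu)\ge0$. Note that $0\le\nu-\frac73\theta\le2$.

Suppose first that $\kappa\le1$. By the monotonicity in Step 1 and interpolation with $(\theta,\nu)=(0,0)$, we need only consider $(\theta,\nu)=(0,\frac73)$. There $UZ^3\ge c^4$ reads
\[
(7-4\kappa)(8\kappa^4+1)^3\ge27\kappa^8(\kappa+2)^4 .
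\]
For $\kappa\le\frac12$, the left side exceeds $5$ and the right side does not. The logarithm of the ratio of the two sides vanishes at $\kappa=1$, as does its derivative. On $[\frac12,1]$, its second derivative with respect to $\log\kappa$ is
\[
\tfrac{384\kappa^4}{(8\kappa^4+1)^2}-\tfrac{28\kappa}{(7-4\kappa)^2}-\tfrac{8\kappa}{(\kappa+2)^2}\ge\tfrac{128}{27}-\tfrac{28}9-\tfrac89>0 .
\]
This proves the claim for $\kappa\le1$.

Now let $\kappa=1+t\ge1$ and $\Lambda=\frac13\kappa^3+\kappa^2+\kappa\ge\frac73+4t$. In the direction $(1,\Lambda)$ of the $(\theta,\nu)$ plane, $U$ is constant and $Z$ is nondecreasing. So $F$ is nondecreasing in every direction between $(1,\frac73)$ and $(1,\Lambda)$. Hence
\[
F(\tfrac13,\theta,\nu)\ge F(\tfrac13,0,\nu'),\qquad\text{where }\nu'=(\nu-\Lambda\theta)_+ .
\]
If $\sqrt\theta\le0.65$, then $\nu'\le1+\frac9{4\Lambda}$. Otherwise, $\nu'\le(2-1.69\,t)_+$.

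For $\kappa\ge3$, it follows that at $(0,\nu')$ we have $U\ge\frac2{3\kappa}$, $Z\ge\frac{16}{27}\kappa^3$, and $c\le\frac59\kappa^2$. Thus $UZ^3\ge c^4$.

For $1\le\kappa\le3$, it follows that $\nu'\le1+\frac1\kappa$, and by interpolation we may assume equality. Then $U=\kappa^{-2}$ and
\[
3Z=3+\tfrac{16}9(\kappa^3-1)+2t+\tfrac1{21}\bigl(8\kappa+24-\tfrac2\kappa+\tfrac3{\kappa^2}\bigr)t^2 .
\]
Since $t\le2$, we conclude that
\[
Z\ge1+\tfrac{22}9t+2t^2+\tfrac{16}{27}t^3\ge(1+t)^2\bigl(1+\tfrac49t+\tfrac2{81}t^2\bigr)\ge\kappa^2\bigl(1+\tfrac t3\bigr)^{4/3}=(c^4/U)^{1/3}.\qedhere
\]
\end{proof}

\begin{proposition}[Morawetz estimate]\label{P:mor}
Let $m<M(P_\omega)$. Every radial solution of \eqref{nls} with $M(u)\le m$ and $E(u)\le e$ obeys
\begin{equation}\label{mor}
\int_\R\int_{\R^3}\Bigl(\int_{|z|\le|x|}|u(t,z)|^2\,dz\Bigr)\frac{|u(t,x)|^4}{|x|}\,dx\,dt\le C(m,e).
\end{equation}
\end{proposition}

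\begin{proof}
As $\frac12\|\nabla u\|_2^2\le E(u)+\frac3{32}M(u)$, the solution is bounded in $H^1$. By continuous dependence and persistence of regularity, we may assume that $0\ne u\in C_tH^2_x$. We work on a compact time interval. Fix $\mu$ with $m/M(P_\omega)<\mu<1$, write $s=|x|$, and set
\[
v=su,\qquad N=|v|^2/\mu,\qquad y(t,s)=\int_0^sN,\qquad p=\operatorname{Im}(\bar vv_s).
\]
Define the weight $\xi$ and the function $r=r(t,s)$ by
\[
\xi\Bigl(\int_0^rn\Bigr)=r\gamma(r),\qquad\int_0^{r(t,s)}n=y(t,s).
\]
By the choice of $\mu$, the function $r(t,s)$ is bounded in terms of $m$. On the range of $y$, the weight is therefore bounded and satisfies $\xi(y)\gtrsim y$. By Lemma~\ref{L:j}, we also have $\xi'=\alpha/n=O(y^{-2/3})$ and $\xi'''=O(y^{-8/3})$.

\emph{Step 1: The identity.}
The quantity $\mathcal M(t)=\int_0^\infty\xi(y)\,p\,ds$ is bounded in terms of $m$ and $e$. We claim that
\begin{equation}\label{ident}
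\frac{\mathcal M'(t)}{2\mu}=\int_0^\infty\Bigl[\tfrac12\xi'N_s^2-\tfrac1{12}\xi'''N^4+\bigl(\xi'N+\tfrac2s\xi\bigr)N\bigl(\tfrac13|u|^4-\tfrac14|u|^2\bigr)\Bigr]\,ds .
\end{equation}
Here $\xi$ and its derivatives are evaluated at $y$, and the integrand is taken to be zero where $y=0$. The local conservation laws read
\[
\mu y_t=-2p,\qquad p_t=-\partial_s\bigl(2|v_s|^2-\tfrac\mu2N_{ss}\bigr)-2s^2\partial_s\bigl(\tfrac13|u|^6-\tfrac14|u|^4\bigr).
\]
For a smooth weight vanishing at $0$, identity \eqref{ident} follows by integrating by parts. The terms containing $p^2$ cancel because $|v|^2|v_s|^2=p^2+\frac14\mu^2N_s^2$.

We apply this to $\xi(\cdot+\eps)-\xi(\eps)$. Since $v\in H^2(0,\infty)$ is Lipschitz and $v(0)=0$, we have $N\lesssim_u y^{2/3}$. Together with $N_s^2\lesssim N|v_s|^2$, this allows us to send $\eps\to0$ by dominated convergence. This proves \eqref{ident}, in time-integrated form.

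\emph{Step 2: Positivity.}
Fix $t$. On the half-line where $y>0$, set
\[
a=r_s=N/n(r),\qquad b=r/s,\qquad\kappa=a/b .
\]
From now on, $n,\rho,\alpha,C,\dots$ are evaluated at $r(s)$, and primes on them denote $r$-derivatives. Since $N\lesssim_u y^{2/3}$, both $a$ and $b$ are bounded. Using $N=na$ and $\xi'=\alpha/n$, we find
\[
\tfrac12\xi'N_s^2-\tfrac1{12}\xi'''N^4=Aa^4+\tfrac12\alpha n\,a_s^2+\partial_s\bigl(\tfrac13\alpha n'a^3\bigr).
\]
Since $|u|^2=\mu\rho ab^2$, the remaining part of the integrand in \eqref{ident} is
\[
\mathcal N=aCb^3\bigl[\tfrac14\mu^2\theta\kappa c\,b^4-\mu cb\bigr].
\]

We now add the derivative of
\[
H=-rjb^3+\tfrac1{12}K(7b^3-3\mu^2b^7).
\]
Both $H$ and $\alpha n'a^3$ vanish at the two ends of the half-line. Indeed, $r\to0$ at the left end, while $a,b\to0$ as $s\to\infty$. Let $\nu=\frac{7K}{rC}=\frac{7J}{3+\eta}$. Using $b_s=\frac{ab}r(1-\frac1\kappa)$, $K'=C(\theta-1)$, and Lemma~\ref{L:j}, we obtain
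\[
Aa^4+\mathcal N+H_s=\tfrac14aCb^3\bigl[U\mu^2b^4-4\mu cb+3Z\bigr]+ab^3\bigl(j-\tfrac{2K}{3r}\bigr)\varphi .
\]
The last term is nonnegative by Lemma~\ref{L:j}. By \eqref{apriori} and Lemma~\ref{L:J}, we may apply Lemma~\ref{L:F} with $\sqrt\mu\,b$ in place of $b$. This gives
\[
Aa^4+\mathcal N+H_s\ge(\sqrt\mu-\mu)\,aCb^4c\ge\frac{\sqrt\mu-\mu}{2\mu^2}\,\xi(y)\,s|u|^4 .
\]
The computation assumed $a>0$, but the resulting inequality extends to $a=0$ by continuity in $a$. Hence $\mathcal M'(t)\gtrsim_m\int_0^\infty y\,s|u|^4\,ds$. Integrating in time gives \eqref{mor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u$ be as in Proposition~\ref{P:mor}, and put $\delta=\|u(t)\|_4$. By the radial Sobolev inequality, the region $|x|\ge s_1$ contributes at most $\frac14\delta^4$ to $\int|u|^4$ for some $s_1\sim\delta^{-2}$. By H\"older's inequality and the $L^6$ bound, the same is true of a centered ball containing mass $y_1$, for some $y_1\sim\delta^8$. So the spatial integral in \eqref{mor} is at least $\frac12y_1s_1^{-1}\delta^4\gtrsim\delta^{14}$.

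Thus $\|u\|_{L^{14}_tL^4_x}\le C(m,e)$, and Proposition~\ref{P:crit} applies. This proves the spacetime bound and scattering for all $m<M(P_\omega)$. Since ground states are radial and do not scatter, none has mass below $M(P_\omega)$. Therefore $M(P_\omega)=m_*$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S5}

We use the following facts from \cite[Sections~2, 4, and~5]{KOPV}.
\begin{itemize}
\item Nonzero functions of mass less than $m_2$ have positive energy.
\item The function $\EV$ is positive and strictly decreasing on $[m_0,m_2)$. Each minimizer is, up to translation and a constant phase, a positive radial function.
\item The function $\omega\mapsto M(P_\omega)$ is not constant.
\end{itemize}
Write $u^s(x)=e^{3s/2}u(e^sx)$. Then $\frac d{ds}E(u^s)=V(u^s)$, and this is positive for large $s$ if $u\ne0$. Hence, for $0<M(u)<m_2$,
\begin{equation}\label{Vneg}
V(u)\le0\implies E(u)\ge\EV(M(u)),
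\end{equation}
with strict inequality if $V(u)<0$. Fix $m\in(m_0,m_2)$ and let $e=\EV(m)$.

\begin{lemma}\label{L:loc}
Suppose that a ground state $P=P_\omega$ has mass $m$ and energy $e$. Then $(M(u),E(u))\in\mathcal S$ for all $u$ in an $H^1$-neighborhood of $P$.
\end{lemma}

\begin{proof}
Let $k=\|\nabla P\|_2^2$. By \eqref{poho},
\[
V(P^s)=k\bigl[e^{2s}-(1+\beta)e^{3s}+\beta e^{6s}\bigr]=k(3\beta-1)s+O(s^2).
\]
If $\beta<\frac13$, then $P^s$ violates \eqref{Vneg} for small $s>0$.

Suppose $\beta=\frac13$, so that $V(P^s)=2ks^2+O(s^3)$. The gradient $-2\omega P-P^3+4P^5$ of $V$ at $P$ is not a multiple of $P$. So for small $s>0$ there is $w=P+O(s^2)$ of mass $m$ with $V(w)=-3ks^2+O(s^4)$ and $E(w)=e+O(s^4)$. Then $V(w^s)<0$ and $E(w^s)=e-\frac73ks^3+O(s^4)$, again violating \eqref{Vneg}.

Thus $\beta>\frac13$. For $u$ near $P$, the function $s\mapsto E(u^s)$ is then convex near $0$ and has a critical point there. Consequently, $P$ is a local minimizer of $E$ at mass $m$.

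Now set $g_{m'}(\sigma)=E(P_\sigma)+\frac\sigma2[M(P_\sigma)-m']$, so that $g_{m'}'(\sigma)=\frac12[M(P_\sigma)-m']$. Among the spatial rescalings $P_\sigma(\cdot/L)$, the action $E+\frac\sigma2M$ is largest at $L=1$. So the rescaling of mass $m$ has energy at most $g_m(\sigma)$. It follows that $g_m$ has a local minimum at $\omega$, which is strict by analyticity. For a small interval $\Omega$ about $\omega$ and all $m'$ close to $m$, the minimum of $g_{m'}$ over $\Omega$ is therefore attained in the interior. Its value is the energy of a ground state of mass $m'$.

Finally, each $u$ near $P$ satisfies the Pohozaev relation
\[
\int\tfrac16|\nabla u|^2+\tfrac\sigma2|u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx=0
\]
for some $\sigma\in\Omega$. Among nonzero functions satisfying this relation, $P_\sigma$ minimizes $E+\frac\sigma2M$; see \cite{BL} and \cite[Theorem~2.2]{KOPV}. Thus $E(u)\ge g_{M(u)}(\sigma)$, which proves the lemma.
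\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It suffices to find a neighborhood of $(m,e)$ in which the conclusion holds. If there is none, then some sequence $(m_n,e_n)\to(m,e)$ outside $\mathcal S$ consists of mass-energy pairs of solutions not in $L^{10}_{t,x}$. By \cite[Propositions~1.3 and~2.1]{KMV}, there are then nonzero solutions $u_n$, precompact modulo translations, with
\[
M(u_n)\le m_n,\qquad E(u_n)\le e_n,\qquad\lim_{T\to\infty}\frac1T\int_0^TV(u_n(t))\,dt=0 .
\]
They do not scatter, so their mass-energy pairs lie outside $\mathcal R$. In particular, $E(u_n)\gtrsim1$. After time translations, there are unit intervals $I_n\ni0$ with
\[
\int_{I_n}V(u_n(t))\,dt\le\tfrac1n\qquad\text{and}\qquad V(u_n(0))\le\tfrac1n .
\]

We apply the profile decomposition of Hmidi and Keraani \cite{HK} to $u_n(0)$, in the form \cite[Proposition~2.2]{KMV}. It decouples the $\dot H^1$, $L^2$, $L^4$, and $L^6$ norms, and leaves a remainder that is small in $L^4$. Since $E(u_n)\gtrsim1$ and $V(u_n(0))\le\frac1n$, some nonzero profile $w$ has $V(w)\le0$. Moreover, $M(w)\le m$ and $E(w)\le e$, because the other pieces have nonnegative energy. By \eqref{Vneg} and the strict monotonicity of $\EV$, both inequalities are equalities. Hence, after translating and passing to a subsequence, $u_n(0)\to w$ in $H^1$.

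We may assume that $I_n\to I$. Let $v$ be the solution with $v(0)=w$. By continuous dependence, $\int_IV(v(t))\,dt\le0$, while $V(v(t))\ge0$ by \eqref{Vneg}. So $v(t)$ is a minimizer for $\EV(m)$ at every $t\in I$, and therefore has constant phase in $x$. The current then vanishes, so $|v|$ is independent of $t$ and $v$ is a standing wave. Thus $w$ is a ground state, up to translation and phase.

Lemma~\ref{L:loc} now shows that $(M(u_n),E(u_n))\in\mathcal S$ for large $n$. Hence $(m_n,e_n)\in\mathcal S$, which is a contradiction.
\end{proof}

\end{document}
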